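\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\An}{\mathcal A}
\newcommand{\Nat}{\mathcal N}
\newcommand{\Eu}{\mathcal E}
\newcommand{\Cur}{\mathcal R}
\newcommand{\Lag}{\mathcal L}
\newcommand{\Var}{\mathcal D}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ein}{\mathrm{Ein}}
\newcommand{\di}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Weyl Anomalies in Non-Relativistic Quantum Field Theory\\
and the Twist of the Clock Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
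We solve the Wess--Zumino consistency condition for the Weyl anomaly of
Schr\"odinger invariant field theories in $2+1$ dimensions, to all orders in
derivatives. The background is a general Newton--Cartan structure, and the twist
$B$ of its clock form is a dimensionless scalar. To each polynomial $f(B)$ we
attach an explicit anomaly, which is a multiple of the Euler density when $f$ is
constant. Every anomaly is the sum of one of these, a Weyl invariant and the
variation of a counterterm, and $f$ is unique. Hence there are infinitely many
independent anomalies of type A, which disproves a conjecture of Jensen. We also
prove, for all dimensions and all nonzero dynamical exponents, the conjecture of
Arav, Chapman and Oz that Lifshitz theories have no anomaly of type A.
\end{abstract}

\tableofcontents

\section{Introduction}

The Weyl anomaly of a relativistic conformal field theory has a rigid form. Up to
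counterterms, the Wess--Zumino consistency condition \cite{WZ} allows the
pointwise conformal invariants, said to be of type B, and a single term of type
A, the Euler density \cite{DS,Bo}. In two and four dimensions the coefficient of
the Euler density decreases along renormalization group flows. This has prompted
a search for type A anomalies in scale invariant theories without Lorentz
symmetry. For theories with Galilean boosts one such anomaly was found, again an
Euler density, and it was expected to be the only one. We show that in two space
dimensions it is the first member of an infinite sequence, and that this sequence
is complete.

\subsection{Motivation from Schr\"odinger field theories}

A Schr\"odinger invariant theory in $2+1$ dimensions couples to a clock form
$\tau$, a spatial metric and a particle number gauge field $m$. Equivalently, it
couples to a four-dimensional Lorentzian metric $G$ with a null Killing vector
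$\xi$ \cite{DBKP}. The form $\tau$ is the source of the energy current, so one
does not require it to define a foliation. Its \emph{twist} $B$, given by
\[
\tau\wedge d\tau=B\,\vol ,
\]
contains one derivative but has scaling dimension zero. For this reason the
anomaly may contain any number of derivatives, and the consistency condition
splits into infinitely many sectors.

Jensen \cite{J} solved the sector with four derivatives. It contains the Euler
density $E_4$ of $G$. He conjectured that, up to counterterms, all anomalies with
more derivatives are Weyl covariant. Arav, Chapman and Oz \cite{ACO16} confirmed
the Euler term by an intrinsic computation and found an infinite ladder of type B
anomalies. They also showed that no type A anomaly survives the constraint $B=0$
(see also the erratum to \cite{ABN}). Auzzi, Baiguera, Filippini and Nardelli
\cite{ABFN} treated the parity even terms with five derivatives, found no type A
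anomaly there, and posed the higher sectors as an open problem. The subject is
reviewed in \cite{Ba}.

We solve all sectors at once. Let $Z$ be the vector field with
$\iota_Z\vol=d\tau$, and let $\Eu$ be the two-form part of the equivariant Euler
form of $(G,\xi)$, normalized by $d\Eu=-\frac14E_4\,\vol$. For a polynomial
$f=f(B)$ we set
\begin{equation}\label{Af}
\An_f\,\vol=d\Bigl(f\,\Eu+\tfrac16\,Z(f)\,d\tau\Bigr).
\end{equation}
We prove in Theorem~\ref{main} that $f\mapsto\An_f$ is an isomorphism from
$\R[B]$ onto the space of anomalies modulo those of type B and the trivial ones.
The anomaly $\An_{B^k}$ has $4+k$ derivatives and parity $(-1)^k$. Thus the
conjecture fails already at five derivatives, and at six derivatives if parity is
imposed.

The main difficulty is that the boosts form a non-reductive group, whose
invariants are hard to list. Where $B\neq0$ the boosts can be fixed, and one
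obtains a variant of the pseudohermitian calculus of Webster \cite{W}. We develop
it in Sect.~\ref{s2} and evaluate it on backgrounds which depend on two functions
on the plane. In Sect.~\ref{s3} we read off $f$ from the Wess--Zumino action on
these backgrounds. A reader who wants only the counterexample needs
Sects.~\ref{s21}--\ref{s32}, without Lemmas~\ref{regular} and~\ref{forms}.

Without boosts the answer is different. Arav, Chapman and Oz \cite{ACO15}
conjectured, on the basis of many examples, that all scale anomalies of Lifshitz
theories are of type B. We prove this for nonzero dynamical exponent in
Sect.~\ref{s34}.

\medskip\noindent
\emph{Notation.} All considerations are local, and variations have compact
support unless stated otherwise. A prime denotes $d/dB$. On the plane we use
$\zeta=x^1+ix^2$, $\di=\di/\di\zeta$ and $\db=\di/\di\bar\zeta$. Capital Latin
indices refer to a frame of $G$, and $\Ein$ is the Einstein tensor of $G$.

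\section{Natural scalars of Newton--Cartan structures}\label{s2}

\subsection{Preliminary notions}\label{s21}

A \textbf{background} on an oriented three-manifold $M$ consists of a positively
oriented coframe $(\tau,\theta^1,\theta^2)$ and a one-form $m$. We write
$\theta=\theta^1+i\theta^2$ and $\vol=\tau\wedge\theta^1\wedge\theta^2$. The
\textbf{gauge symmetries} are the orientation preserving diffeomorphisms, the
rotations $\theta\mapsto e^{i\chi}\theta$, the shifts $m\mapsto m+d\chi$ and the
Milne boosts
\begin{equation}\label{boost}
\theta\mapsto\theta-\lambda\tau,\qquad
m\mapsto m+\re(\bar\lambda\theta)-\tfrac12|\lambda|^2\tau .
\end{equation}
Here $\chi$ is a real and $\lambda$ a complex function. A Weyl transformation is
\[
(\tau,\theta,m)\mapsto(e^{2\sigma}\tau,\ e^{\sigma}\theta,\ m),
\]
and $\delta_\sigma$ denotes its infinitesimal form.

A \emph{local function} is a polynomial in the components of $\tau,\theta,m$,
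their partial derivatives and the inverse determinant of the coframe. A
\textbf{natural scalar} is a real local function which transforms as a scalar
under all gauge symmetries. It has \emph{weight} $w$ if a constant $\sigma$
multiplies it by $e^{-w\sigma}$. Let $\Nat_w$ be the space of natural scalars of
weight $w$. The twist $B$ belongs to $\Nat_0$ and is Weyl invariant. We write
$\Nat_w[B^{-1}]$ for the space obtained by allowing division by $B$.

\begin{Definition}
For $\An\in\Nat_4$ define a differential operator $L$ by
$\delta_\sigma(\An\,\vol)=(L\sigma)\,\vol$. We call $\An$ an \textbf{anomaly} if
$L$ is formally self-adjoint. This is the Wess--Zumino condition. The anomaly is
of \textbf{type B} if $L=0$.

A \textbf{counterterm} is a three-form $\Lag$ with local coefficient, invariant
under constant Weyl transformations, whose integral is invariant under compactly
supported gauge symmetries. It defines a \textbf{trivial} anomaly $\Var\Lag$ by
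$\delta_\sigma\int\Lag=\int\sigma\,\Var\Lag\,\vol$.
\end{Definition}

The forms $N\,\vol$ with $N\in\Nat_4$ are counterterms. The definition also
admits terms of Chern--Simons type, which are invariant only up to exact forms.

Note that $L1=0$. We shall use the following elementary fact. A real self-adjoint
operator of order at most three has order at most two. If it also annihilates the
constants, then it is determined by the formula
\begin{equation}\label{symbol}
\int\sigma\,L\sigma\,\vol=\int Y(d\sigma)\,\vol ,
\end{equation}
where the quadratic form $-Y$ is its second order symbol.

\subsection{The Reeb frame}

Define a complex function $u$ by
\[
d\tau=\tfrac i2B\,\theta\wedge\bar\theta+2(u\theta+\bar u\bar\theta)\wedge\tau .
\]
Suppose that $B\ne0$ and put $c=-4i/B$. The boost \eqref{boost} with
$\lambda=c\bar u$ is the only one which removes the second term. We denote its
result by $(\tau,\vartheta,\hat m)$ and call it the \textbf{Reeb frame}. The
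equations
\begin{equation}\label{structure}
\begin{aligned}
d\tau&=\tfrac i2B\,\vartheta\wedge\bar\vartheta,\\
d\vartheta&=-i\omega\wedge\vartheta
   +\tau\wedge(\kappa\vartheta+c\bar A\bar\vartheta),\\
-i\,d\omega&=R\,\vartheta\wedge\bar\vartheta\quad\text{on }\ker\tau,\\
d\hat m&=cF\,\vartheta\wedge\bar\vartheta
   -\tfrac12c^2\,\tau\wedge(\Phi\vartheta+\bar\Phi\bar\vartheta)
\end{aligned}
\end{equation}
determine uniquely a real one-form $\omega$, real functions $\kappa,R,F$ and
complex functions $A,\Phi$.

A function has \emph{spin} $j$ if a rotation multiplies it by $e^{-ij\chi}$. On
such functions we define covariant derivatives by
$d-ij\omega=\vartheta D+\bar\vartheta\bar D+\tau D_0$. Both $D$ and $\bar D$ raise
the weight by one, and they change the spin by $+1$ and $-1$ respectively. By
\eqref{structure},
\begin{equation}\label{T}
T:=[\bar D,D]=\tfrac i2B\,D_0-jR .
\end{equation}
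Put $v=DB$. We replace $R$, $F$ and $\bar Dv$ by two real functions $\rho,\nu$ and
a complex function $\mu$, defined by
\begin{equation}\label{rmn}
6\rho=R-2F,\qquad 6\re\mu=B(R-8F),\qquad \bar Dv=\nu+2\bar\mu .
\end{equation}
Our generators are then
\begin{equation}\label{gens}
\begin{array}{c|cccc}
 & v & \rho,\ \mu,\ \nu & A,\ Dv & \Phi\\ \hline
\text{weight} & 1&2&2&3\\
\text{spin} & 1&0&2&1
\end{array}
\end{equation}

\begin{Lemma}\label{generate}
Every element of $\Nat_w[B^{-1}]$ is a polynomial of weight $w$ and spin $0$, with
coefficients in $\C[B^{\pm1}]$, in the functions \eqref{gens}, their conjugates
and their iterated derivatives by $D$ and $\bar D$. The same holds for natural
expressions which also involve a scalar $\sigma$, if $\sigma$ is added to the
generators.
\end{Lemma}

\begin{proof}
The form $\omega$ defines a linear connection for which $\tau$ is parallel. Take
normal coordinates at a point, a frame which is parallel along the rays, and the
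radial gauge for $\hat m$. By the standard argument (cf.\ \cite{ABP}), the Taylor
coefficients of $\tau,\vartheta,\hat m$ are polynomials in the covariant
derivatives of the torsion, of $d\omega$ and of $d\hat m$.

The torsion is given by $B,\kappa,A$. The identity $d^2\tau=0$ gives
$2B\kappa=-D_0B$. The identity $d^2\vartheta=0$ expresses the components of
$d\omega$ other than $R$ through derivatives of $\kappa$ and $cA$. It remains to
eliminate $D_0$ by \eqref{T} and $R,F,\bar Dv$ by \eqref{rmn}.
\end{proof}

Counterterms may not have poles at $B=0$, so we need some regular combinations.

\begin{Lemma}\label{regular}
The functions $\rho,\re\mu,\im\mu,\nu$ belong to $\Nat_2$, and
$K:=B|A|^2-|\mu|^2/B$ belongs to $\Nat_4$.
\end{Lemma}

\begin{proof}
Start from an arbitrary frame, and call a function regular if it is local. With
$\lambda=c\bar u$ we have
\[
d\vartheta=d\theta-d\lambda\wedge\tau-2\bar u\,\vartheta\wedge\bar\vartheta,
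\qquad \theta=\vartheta+\lambda\tau .
\]
Hence the restriction of $\omega$ to $\ker\tau$ is regular, and $D,\bar D$
preserve regularity. The coefficients of $\tau\wedge\vartheta$ and
$\tau\wedge\bar\vartheta$ are $-c\bar uv/B$ and $-c\bar u\bar v/B$, up to simple
poles. The double poles come from differentiating $c$. Similarly, the coefficient
of $\vartheta\wedge\bar\vartheta$ in $d\hat m$ is $-c\re(u\bar v)/B$ up to a
simple pole. So, modulo regular functions,
\[
A\equiv-uv/B,\qquad R\equiv-2\re(u\bar v)/B,\qquad F\equiv-\re(u\bar v)/B .
\]
On scalars, $D_0$ differs from a regular vector field by
$\lambda D+\bar\lambda\bar D$. Therefore $2(\bar\mu-\mu)=TB$ equals
$2(\bar uv-u\bar v)$ up to $B$ times a regular function.

By \eqref{rmn}, the functions $\rho$, $(\mu-u\bar v)/B$ and $\nu$ are regular. The
simple poles of the two terms of $K$ are both $|uv|^2/B$, and they cancel. Gauge
invariance holds where $B\neq0$, and hence everywhere.
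\end{proof}

\subsection{Test backgrounds}

Let $H$ and $\phi_0$ be real functions of $\zeta$, let $s\in\R$, and put
$\phi=\phi_0+st$. A \textbf{test background} on $\C\times\R\ni(\zeta,t)$ is given
by
\begin{equation}\label{test}
\tau=e^{2\phi}\tau_0,\quad \theta=e^{\phi}d\zeta,\quad m=0,\qquad
\tau_0=dt-i\,\di H\,d\zeta+i\,\db H\,d\bar\zeta .
\end{equation}
It is \emph{stationary} if $s=0$. Its twist is $B=4\di\db H$, an arbitrary
function on the plane. \emph{On test backgrounds we omit the factor $e^{-w\phi}$
from every quantity of weight $w$.} With this convention
$u=\di\phi_0+is\,\di H$, and nothing depends on $t$.

\begin{Lemma}\label{values}
On a test background the covariant derivatives of a $t$-independent function of
weight $w$ and spin $j$ are
\[
D=\di-(w+3j)u,\qquad \bar D=\db-(w-3j)\bar u .
\]
Moreover,
\begin{gather*}
v=\di B,\qquad \nu=\di\db B,\qquad \mu=u\bar v,\qquad
\rho=\re\db u+|u|^2,\qquad Dv=\di v-4uv,\\
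A=\di u-2u^2-uv/B,\qquad \Phi=\bar uA-u\,\db u+u^2\bar v/B .
\end{gather*}
\end{Lemma}

\begin{proof}
We have $\vartheta=e^\phi\vartheta_0$ with $\vartheta_0=d\zeta-c\bar u\tau_0$.
Using $c\,d\tau_0=2\,d\zeta\wedge d\bar\zeta$ and
$s+c\,\di\bar u=c\re\db u$, we find
\begin{multline*}
e^{-\phi}d\vartheta=3\bar u\,\bar\vartheta_0\wedge\vartheta_0
+c\,(\re\db u-2|u|^2-\bar uv/B)\,\tau_0\wedge\vartheta_0\\
+c\,(\db\bar u-2\bar u^2-\bar u\bar v/B)\,\tau_0\wedge\bar\vartheta_0 .
\end{multline*}
This gives $A$ and $\omega$, while \eqref{boost} gives $\hat m$:
\begin{equation}\label{om}
\begin{aligned}
-i\omega&=3(\bar u\,d\bar\zeta-u\,d\zeta)
+c\,\bigl(\re\db u+4|u|^2-\re(u\bar v)/B\bigr)\tau_0,\\
\hat m&=\tfrac12c\,(\bar u\,d\bar\zeta-u\,d\zeta)+\tfrac12c^2|u|^2\tau_0 .
\end{aligned}
\end{equation}
The first line yields the formulas for $D$ and $\bar D$. Differentiating
\eqref{om}, we obtain the stated value of $\Phi$ and
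\[
R=8(\re\db u+|u|^2)-2\re(u\bar v)/B,\qquad
F=\re\db u+|u|^2-\re(u\bar v)/B .
\]
Since $\bar Dv=\di\db B+2\bar uv$, the remaining formulas follow from \eqref{rmn}.
\end{proof}

For a real scalar $\sigma$ we put $p=D\sigma$ and $\varepsilon=T\sigma$. If
$\sigma$ does not depend on $t$, then by Lemma~\ref{values}
\begin{equation}\label{eps}
p=\di\sigma,\qquad \varepsilon=2(\bar up-u\bar p).
\end{equation}

\begin{Lemma}\label{forms}
Every natural quadratic form $Y(d\sigma)$ of weight $4$ is a combination, with
coefficients in $\C[B^{\pm1}]$, of
\begin{equation}\label{list}
\varepsilon^2,\qquad \varepsilon\bar p\,v,\qquad
|p|^2\cdot\{\rho,\ \mu,\ \nu,\ |v|^2\},\qquad \bar p^2\cdot\{A,\ Dv,\ v^2\}
\end{equation}
and their conjugates. It is determined by its values on stationary test
backgrounds and $t$-independent $\sigma$.
\end{Lemma}

\begin{proof}
The list follows from Lemma~\ref{generate} by counting weights and spins. We check
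that its members stay independent after the restriction. Each of $\di\bar u$,
$\di u$, $\di\db B$, $\di v$ occurs in only one of them. Among the others,
$\varepsilon^2$ is the only one without derivatives of $B$, and the terms with
$|v|^2$, $v^2$ are the only ones without $u,\bar u$. Finally, the monomial
$uv\bar p^2$ separates $\varepsilon\bar pv$ from the terms with $\mu$. The
conjugates are treated in the same way.
\end{proof}

\section{Classification of the anomalies}\label{s3}

\subsection{Construction of anomalies of type A}

On $M\times\R$, with coordinate $x^-$ on the second factor, put $\theta^+=\tau$
and $\theta^-=dx^-+m$. The metric $G=2\theta^+\theta^-+|\theta|^2$ is invariant
under boosts, $\xi=\di/\di x^-$ is a null Killing vector, and a Weyl
transformation multiplies $G$ by $e^{2\sigma}$. We identify forms on $M$ with
$\xi$-invariant forms annihilated by $\iota_\xi$.

Let $\Cur^{AB}$ be the curvature form of $G$ and let
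$\Omega_{AB}=\nabla_B\xi_A=-\frac12(d\tau)_{AB}$. The Killing equation implies
$\iota_\xi\Cur=-\nabla\Omega$. Write
$\langle X,X'\rangle=\epsilon_{ABCD}X^{AB}\wedge X'^{CD}$ with
$\epsilon_{+-12}=-1$, and set
\[
\Eu=\tfrac12\langle\Omega,\Cur\rangle .
\]
Since $\Omega$ annihilates $\xi$, its Pfaffian vanishes. Therefore
\[
\iota_\xi\Eu=-\tfrac14\,d\langle\Omega,\Omega\rangle=0,\qquad
d\Eu=-\tfrac14\,\iota_\xi\langle\Cur,\Cur\rangle=-\tfrac14E_4\,\vol ,
\]
where $E_4=|\mathrm{Riem}|^2-4|\mathrm{Ric}|^2+\mathrm{Scal}^2$. Thus $\Eu$ is a
natural two-form on $M$, and \eqref{Af} defines an element $\An_f\in\Nat_4$ with
$\An_1=-\frac14E_4$.

\begin{Theorem}\label{main}
$(a)$ For every $f\in\R[B]$ the scalar $\An_f$ is an anomaly.

$(b)$ If $\An_f$ is the sum of an anomaly of type B and a trivial anomaly, then
$f=0$.

$(c)$ Every anomaly has the form $\An_f+I+\Var(N\vol)$, where $f\in\R[B]$, $I$ is
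of type B and $N\in\Nat_4$.
\end{Theorem}

We prove $(a)$ here, $(b)$ in Sect.~\ref{s32} and $(c)$ in Sect.~\ref{s33}.

\begin{Lemma}\label{varE}
For all functions $\sigma_1,\sigma_2$ on $M$,
\[
d\sigma_1\wedge\delta_{\sigma_2}\Eu
=d\sigma_1\wedge d\bigl(Z(\sigma_2)\,\tau\bigr)
-2\,\Ein(d\sigma_1,d\sigma_2)\,\vol .
\]
\end{Lemma}

\begin{proof}
If a frame of $G$ is rescaled by $e^\sigma$, the connection form changes by
$\beta^{AB}=\theta^A\sigma^B-\theta^B\sigma^A$, where $\sigma^A=\nabla^A\sigma$.
Then $\delta_\sigma\Cur=\nabla\beta$ and $\delta_\sigma\Omega=\iota_\xi\beta$.
Using $\iota_\xi\Cur=-\nabla\Omega$ we obtain
\[
\delta_\sigma\Eu=\tfrac12\,d\langle\Omega,\beta\rangle
+\tfrac12\,\iota_\xi\langle\beta,\Cur\rangle .
\]
Neither $\Omega^{AB}$ nor $\sigma^D$ has a component with an upper index $+$, and
$d\sigma\wedge d\tau=Z(\sigma)\vol$. Hence
\[
\tfrac12\langle\Omega,\beta\rangle
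=-\tfrac12\epsilon_{ABCD}(d\tau)^{AB}\theta^C\sigma^D=Z(\sigma)\,\tau .
\]
For the second term we use the usual expression of the Einstein tensor through the
double dual of the curvature. For $\sigma=\sigma_2$ it reads
\[
\tfrac12\,d\sigma_1\wedge\langle\beta,\Cur\rangle
=-2\,\Ein(d\sigma_1,d\sigma_2)\,\tau\wedge\theta^-\wedge\theta^1\wedge\theta^2 .
\]
Applying $-\iota_\xi$ gives the last term of the lemma.
\end{proof}

We now \emph{prove part $(a)$}. Define a bracket by
$\{g,h\}\,\vol=\tau\wedge dg\wedge dh$. From $Z(g)\vol=dg\wedge d\tau$ we get
$\delta_\sigma Z(g)=-2\sigma Z(g)+2\{g,\sigma\}$ for every Weyl invariant
function $g$. Together with Lemma~\ref{varE} and two integrations by parts, this
gives
\begin{multline}\label{Lf}
\int\sigma_1L\sigma_2\,\vol=\int\Bigl(2f\,\Ein(d\sigma_1,d\sigma_2)
-Z(\sigma_2)\{f,\sigma_1\}\\
-\tfrac13Z(\sigma_1)\{f,\sigma_2\}
-\tfrac13Z(f)\{\sigma_1,\sigma_2\}\Bigr)\vol .
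\end{multline}
Exchanging $\sigma_1$ and $\sigma_2$ and subtracting, we are left with
$-\frac23\int S\,\vol$, where
\[
S=Z(\sigma_2)\{f,\sigma_1\}-Z(\sigma_1)\{f,\sigma_2\}+Z(f)\{\sigma_1,\sigma_2\}.
\]
The four-form $\tau\wedge df\wedge d\sigma_1\wedge d\sigma_2$ on $M$ vanishes.
Contracting it with $Z$ and using $\tau(Z)=B$, we find
$S\,\vol=B\,df\wedge d\sigma_1\wedge d\sigma_2$. This form is exact, because $f$
is a function of $B$. So $L$ is self-adjoint, and $(a)$ is proved.

\subsection{An invariant of anomalies}\label{s32}

In this subsection all test backgrounds are stationary, so that $u=\di\phi$ and
$\db u=\di\bar u$.

The restriction of an anomaly $\An$ to these backgrounds is a rotation invariant
polynomial in the derivatives of $\phi$ and $B$, with four derivatives in each
term. Its coefficients are polynomials in $B$, because after a change
$t\mapsto t+\chi(\zeta)$ the Taylor coefficients of $\tau_0-dt$ at a point are
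linear in those of $B$. The linearization of $\An$ in $\phi$ is a self-adjoint
operator $L_\phi$ on the plane. By the homotopy formula \cite[Sect.~5.4]{O},
$\An[\phi]-\An[0]$ is the variational derivative of
\begin{equation}\label{W}
W=\int_0^1(1-r)\,dr\int\phi\,L_{r\phi}\phi\;d^2x .
\end{equation}
We call $W$ the \textbf{action} of $\An$. By \eqref{symbol}, $L_\phi$ has the form
$\di\db\,\alpha(B)\,\di\db-\di_iY^{ij}\di_j$. Hence $W$ has a density which
involves $\phi$ only through its derivatives.

We consider all densities modulo total derivatives and modulo terms of degree less
than two in $\phi$. With this understanding, the action of $\Var(N\vol)$ is
$\int N\,d^2x$. Put
\[
P=u^2\bar u\,\bar v,\qquad Q=u^2\,\db\bar v .
\]

\begin{Lemma}\label{normal}
Consider a real rotation invariant density which is polynomial in the derivatives
of $\phi$ and $B$, has four derivatives in each term, and has coefficients in
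$\C[B^{\pm1}]$. It is equivalent to a unique density
\begin{multline}\label{nf}
a_0\rho^2+a_1|u|^2\bigl(2\di\bar u+|u|^2\bigr)+a_2|u|^4+\re(b_1P+b_2Q)\\
+b_3|u|^2\nu+c_1|\mu|^2+\re(c_2\mu^2)
\end{multline}
with coefficients in $\C[B^{\pm1}]$, of which $a_0,a_1,a_2,b_3,c_1$ are real.
Polynomial coefficients remain polynomial.
\end{Lemma}

\begin{proof}
By \eqref{symbol}, the part of degree two in $\phi$ is equivalent to
$a_0(\di\bar u)^2$ plus a quadratic form in $u,\bar u$. The latter gives the terms
with $b_2,b_3,c_1,c_2$. In degree three the monomials are $|u|^2\di\bar u$,
$\bar u^2\di u$, $P$ and their conjugates, and
\begin{equation}\label{cubic}
g\,\bar u^2\di u\quad\text{is equivalent to}\quad-2g\,|u|^2\di\bar u-g'\bar P .
\end{equation}
In degree four there is only $|u|^4$. None of these steps divides by $B$.

Suppose that the variational derivative of \eqref{nf} vanishes. Its fourth order
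term gives $a_0=0$. Its term containing the Hessian determinant of $\phi$ then
gives $a_1=0$. What remains is a first order Lagrangian of degree at least two in
$u,\bar u$. Its Hessian in $u,\bar u$ must vanish, so it is zero.
\end{proof}

\begin{Definition}
For a density with normal form \eqref{nf} we set
\begin{equation}\label{Lambda}
\Lambda=\tfrac18\Bigl((Ba_1)'-3B\re\bigl(b_2+\tfrac12b_1\bigr)\Bigr).
\end{equation}
For an anomaly $\An$, we denote by $\Lambda(\An)\in\R[B]$ the value of $\Lambda$
on its action.
\end{Definition}

An anomaly of type B has zero action. Part $(b)$ of Theorem~\ref{main} therefore
follows from Lemmas~\ref{LAf} and~\ref{Ltrivial} below.

\begin{Lemma}\label{LAf}
$\Lambda(\An_f)=f$.
\end{Lemma}

\begin{proof}
On the background with conformal factor $r\phi$ we have $Z(\phi)=0$, by
\eqref{eps} and $T\phi=\frac i2Z(\phi)$. So for $\sigma_1=\sigma_2=\phi$ only the
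first term of \eqref{Lf} remains.

The map $(t,x^-)\mapsto(\ell t,x^-/\ell)$ is an isometry between the metrics $G$
built from $H$ and from $\ell H$, and it preserves $\phi$. Letting $\ell\to0$, we
see that $\Ein(d\phi,d\phi)$ can be computed at $H=0$. The metric is then
conformally flat, and in Cartesian notation
\[
\Ein(d\phi,d\phi)=2r\bigl(|\nabla\phi|^2\Delta\phi-\phi_i\phi_j\phi_{ij}\bigr)
+3r^2|\nabla\phi|^4 .
\]
We insert this in \eqref{W} and integrate the term $\phi_i\phi_j\phi_{ij}$ by
parts:
\[
W=\int\Bigl(f|\nabla\phi|^2\Delta\phi+\tfrac12f|\nabla\phi|^4
+\tfrac13|\nabla\phi|^2\,\nabla\phi\cdot\nabla f\Bigr)d^2x .
\]
Thus $a_1=8f$, $b_1=\frac{16}3f'$ and $b_2=0$, and \eqref{Lambda} gives
$\Lambda=f$.
\end{proof}

\begin{Lemma}\label{Lnatural}
$\Lambda$ vanishes on the restriction of every $N\in\Nat_4[B^{-1}]$.
\end{Lemma}

\begin{proof}
Let $V$ have weight $3$ and spin $1$. By Lemma~\ref{values}, $\bar DV=\db V$ is a
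total derivative, so we may integrate by parts with $D$ and $\bar D$. By
Lemma~\ref{generate}, $N$ is then a combination of $\bar v\Phi$, its conjugate,
and products of generators of weight at most two.

Each of $v,\mu,\nu,Dv$ contains a derivative of $B$ in every term. A product with
two or more such factors can contribute only to $c_1$ and $c_2$. Up to
conjugation, it remains to examine
\[
\rho^2,\qquad\rho\nu,\qquad\rho\mu,\qquad A\,\bar D\bar v,\qquad\bar v\Phi,
\qquad|A|^2,
\]
each multiplied by a function $g(B)$. The first two have $a_1=b_1=b_2=0$.

Write $\simeq$ for equivalence up to the terms with $b_3,c_1,c_2$. Integration by
parts gives
\begin{equation}\label{parts}
g\,u\bar v\,\di\bar u\simeq-\tfrac12gQ,\qquad
g\,\bar u\bar v\,\di u\simeq\tfrac12gQ .
\end{equation}
With Lemma~\ref{values} we obtain
\begin{equation}\label{three}
g\rho\mu\simeq g\bigl(P-\tfrac12Q\bigr),\qquad
gA\bar D\bar v\simeq g(8P-4Q),\qquad
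g\bar v\Phi\simeq g(Q-2P).
\end{equation}
In all three cases $a_1=0$ and $b_2+\frac12b_1=0$.

For the last monomial $g$ is real, and
\[
|A|^2=|\di u|^2-4\re(\bar u^2\di u)+4|u|^4
-\tfrac2B\re(\bar u\bar v\,\di u-2P)+|\mu|^2/B^2 .
\]
Two integrations by parts and \eqref{parts} give
$g|\di u|^2\simeq g(\di\bar u)^2-g'\re Q$. Using also \eqref{cubic}, we find
\begin{equation}\label{AA}
g|A|^2\simeq g\rho^2+3g\,|u|^2\bigl(2\di\bar u+|u|^2\bigr)
+(g'+g/B)\re(4P-Q).
\end{equation}
Here $a_1=3g$ and $b_2+\frac12b_1=(Bg)'/B$, so again $\Lambda=0$.
\end{proof}

\begin{Lemma}\label{Ltrivial}
$\Lambda(\Var\Lag)=0$ for every counterterm $\Lag$.
\end{Lemma}

\begin{proof}
The constant scalings $(\tau,m)\mapsto(\ell\tau,m/\ell)$ normalize the gauge
symmetries and commute with the Weyl transformations. So we may assume that $\Lag$
is homogeneous under them, of some degree $k+1$. On test backgrounds $\Var\Lag$ is
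then homogeneous of degree $k$ in $H$, and $\Lambda(\Var\Lag)$ is a multiple of
$B^k$. Being a polynomial, it vanishes if $k<0$.

Let $k\ge0$, and restrict to $B\neq0$. By boost invariance, $\Lag$ differs by an
exact form from its value on the Reeb frame $(\tau,\vartheta,\hat m)$. We regard
this value as a function of the independent fields $\tau,\theta,\hat m$ and split
it into parts $\Lag_l$ of degree $l\ge0$ in $\hat m$. The boosts now act on
$\theta$ alone, and the scalings of $\hat m$ normalize the gauge symmetries. Hence
each $\int\Lag_l$ is gauge invariant. Moreover, $\Lag_l$ is homogeneous of degree
$k+1+l>0$ in $\tau$.

Define $N_l$ by $\delta\int\Lag_l=\int\chi N_l\,\vol$ for the variation
$\delta\tau=\chi\tau$, $\delta\theta=\delta\hat m=0$. This variation commutes with
the rotations and with the shifts of $\hat m$, and its commutator with a boost is
a boost. It is also covariant under diffeomorphisms. Hence
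$N_l\in\Nat_4[B^{-1}]$. By Euler's identity, $(k+1+l)\Lag_l-N_l\vol$ is exact.
Therefore $\Var\Lag=\Var(N\vol)$ for some $N\in\Nat_4[B^{-1}]$, and
Lemma~\ref{Lnatural} applies.
\end{proof}

This proves part $(b)$ of Theorem~\ref{main}.

\begin{Remark}
The conjecture in \cite{J} is phrased for complete contractions built from $G$ and
$\xi$, and it fails within that class as well. Indeed,
$B^2=2\,\mathrm{Ric}(\xi,\xi)$. If $\gamma=\gamma_0\vol$ is a three-form on $M$,
then $B^2\gamma_0$ is, up to a constant, the contraction of $*\gamma$ with
$\mathrm{Ric}(\xi,\cdot)$. Applying this to the terms of \eqref{Af} shows that
$\An_{B^k}$ is a complete contraction, without the tensor $\epsilon$, for every
even $k\ge8$.
\end{Remark}

\subsection{Completeness of the list}\label{s33}

We turn to part $(c)$. Let $\An$ be an anomaly. After subtracting $\An_f$ with
$f=\Lambda(\An)$, we may assume that $\Lambda(\An)=0$. We shall remove most of the
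action by counterterms and then show that the rest vanishes.

Setting $B=0$ in \eqref{Lambda} gives $a_1(0)=0$. So $a_1=3Bg$ with a polynomial
$g$. By Lemma~\ref{regular} and \eqref{AA}, the counterterm $gK\,\vol$ removes
$a_1$. Since $\Lambda$ is still zero, we now have $\re(b_2+\frac12b_1)=0$. Next we
subtract, in this order, the anomalies of the counterterms
\[
a_0\rho^2,\qquad\re(b_1\rho\mu),\qquad b_3\rho\nu,\qquad
c_1|\mu|^2+\re(c_2\mu^2),
\]
each time with the current coefficients. All of them belong to $\Nat_4$ by
Lemma~\ref{regular}. In view of \eqref{three}, we are left with the action
\begin{equation}\label{rest}
W=\int\bigl(a_2|u|^4+h\im\bar Q\bigr)\,d^2x,\qquad a_2,h\in\R[B].
\end{equation}

By Lemma~\ref{generate}, the operator $L$ has order at most four, and its fourth
order symbol is $|p|^4$ times a function of $B$. This function vanishes, because
$a_0=0$. So $L$ is given by a natural quadratic form $Y$ as in \eqref{symbol}. For
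stationary data, $Y$ is the second variation of \eqref{rest}:
\begin{equation}\label{Y}
Y=4a_2\bigl(2|u|^2|p|^2+\re(u^2\bar p^2)\bigr)+2h\im(\bar p^2\,\di v).
\end{equation}

\begin{Lemma}\label{a2}
$a_2=0$.
\end{Lemma}

\begin{proof}
Expand $Y$ in the forms \eqref{list}. Since \eqref{Y} contains no second
derivative of $\phi$, the terms with $\rho$ and $A$ are absent. So the part of $Y$
without derivatives of $B$ is a multiple of $\varepsilon^2$. By \eqref{eps} it
vanishes for $p=u$. By \eqref{Y} its value for $p=u$ is $12a_2|u|^4$.
\end{proof}

\begin{Lemma}\label{hzero}
$h=0$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{values} and \eqref{eps}, the natural form
\[
U=\bar p^2Dv-2\varepsilon\bar p\,v+4\bar\mu\,|p|^2
\]
restricts to $\bar p^2\di v$. Lemma~\ref{forms} then shows that $Y=2h\im U$ on all
backgrounds with $B\ne0$, and for all $\sigma$.

We evaluate $L$ on the function $\sigma=t$, at the origin of a test background
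with $\phi=0$. We have
\[
p=i\,\di H,\qquad \db p=\tfrac i4B,\qquad\varepsilon=\tfrac i2B .
\]
The value of $p$ and the jet of $B$ at the origin can be prescribed freely. We
choose them so that, at the origin,
\[
B\ne0,\qquad v=\di v=0,\qquad\nu\neq0,\qquad
\Xi:=p\,\db\nu+\tfrac i4B\nu=0 .
\]
On this background $U=\bar p^2\di v-2\varepsilon\bar pv$. Since $p$ and
$\varepsilon$ do not depend on $t$, formula \eqref{symbol} gives at the origin
\begin{equation}\label{Lt}
Lt=-2\im\db\bigl(h(\bar p\,\di v-\varepsilon v)\bigr)
=-2h\im\bigl(\bar p\,\di\nu-\tfrac i2B\nu\bigr)=\tfrac12\,hB\nu .
\end{equation}

On the other hand, $Lt$ is the derivative at $s=0$ of the value of $\An$ on the
test background with $\phi=st$, where $u=sp$. We claim that this derivative
vanishes at the origin for every monomial of weight $4$ and spin $0$ in
Lemma~\ref{generate}.

At the origin $v=\mu=Dv=0$ for all $s$, while $\nu$ is constant, $A=O(s)$ and
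$\rho=O(s^2)$. This proves the claim for all monomials with more than one factor.
Up to conjugation, the others are $\bar DV=\db V$, with $V$ of weight $3$ and spin
$1$. Lemma~\ref{values} gives the following table. Its middle column is the term
of first order in $s$, and its last column is evaluated at the origin.
\[
\begin{array}{c|c|c}
V & \dot V & \db\dot V\\ \hline
\Phi,\ D\rho & 0 & 0\\
D\mu & \di(p\bar v) & \Xi\\
D\bar\mu & \di(\bar pv) & \bar\Xi\\
D\nu & -2p\nu & -2\Xi\\
\bar DA & \db(\di p-pv/B) & -\Xi/B\\
\bar DDv & 4\bar p\,\di v-4\db(pv) & 4\bar\Xi-4\Xi
\end{array}
\]
As $\Xi=0$, the claim follows. By \eqref{Lt}, $h$ vanishes at every nonzero value
of $B$.
\end{proof}

By Lemmas~\ref{a2}, \ref{hzero} and~\ref{forms}, we have $Y=0$ and hence $L=0$
where $B\ne0$. The coefficients of $L$ are local functions, so $L=0$ everywhere.
The remaining anomaly is thus of type B, and the proof of Theorem~\ref{main} is
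finished.

\subsection{Remark on Lifshitz theories}\label{s34}

We now drop the boosts and the field $m$, and allow any number $n\geq1$ of space
dimensions. A background is a coframe $(\tau,\theta^1,\dots,\theta^n)$, taken up
to diffeomorphisms and local rotations. The constraint $\tau\wedge d\tau=0$ may be
imposed or not. A Weyl transformation multiplies $\tau$ by $e^{z\sigma}$ and
$\theta^a$ by $e^\sigma$. Anomalies are defined as in Sect.~\ref{s21}, with weight
$n+z$.

\begin{Theorem}\label{lif}
If $z\neq0$, every anomaly is the sum of an anomaly of type B and a trivial one.
\end{Theorem}

\begin{proof}
There is a unique rotation connection $\omega$ such that
\[
d\theta^a+\omega^a{}_b\wedge\theta^b=\tau\wedge k^a{}_b\,\theta^b
\]
with $k$ symmetric. Let $V$ be the vector dual to $\tau$ in the coframe, and put
\[
b=\tfrac1n\,k^a{}_a\,\tau-\tfrac1z\,\iota_Vd\tau .
\]
A Weyl transformation sends $b$ to $b+d\sigma$ (cf.\ \cite{ACO15}). The linear
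connection defined by $\omega$ changes by a term linear in $d\sigma$. Subtracting
the same term with $b$ in place of $d\sigma$, we get a Weyl invariant connection
$\hat\nabla$.

As in Lemma~\ref{generate}, a natural scalar is a polynomial in the
$\hat\nabla$-derivatives of $b$ and of the torsion and curvature of $\hat\nabla$.
Since $db$ is Weyl invariant, we can write it as a polynomial in the symmetrized
derivatives of $b$, with Weyl covariant coefficients.

Let the anomaly $\An$ have degree $r\geq1$ in these symmetrized derivatives, with
leading part $\An_r(b)$. After a rescaling by $\phi$, the part of $\An\,\vol$ of
degree $r$ in $\phi$ is $\An_r(d\phi)\,\vol$. By the Wess--Zumino condition its
linearization $L_r$ is self-adjoint. Since $L_r\phi=r\An_r(d\phi)$, it follows
that $\An_r(d\phi)$ is the variational derivative of
\[
\frac1{r(r+1)}\int\phi\,L_r\phi\;\vol .
\]
Integration by parts with $\hat\nabla$ turns $\int\sigma L_r\sigma\,\vol$ into the
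integral of an expression in $d\sigma$ and its derivatives, plus a term
$\int\sigma X(\sigma)\,\vol$ for some vector field $X$. This field has no
divergence, because the adjoint of $L_r$ annihilates the constants. So the last
term is zero.

The functional above therefore equals $\int N(d\phi)\,\vol$, where $N$ has degree
$r+1$ in the $\hat\nabla$-derivatives of $d\phi$ and has Weyl covariant
coefficients. Then $N(b)$ is a natural scalar, and $\An-\Var(N(b)\vol)$ has degree
less than $r$. By induction we reach degree zero, which is an anomaly of type B.
\end{proof}

\subsection{Concluding remarks}

The proof of Theorem~\ref{lif} rests on a natural one-form with
$b\mapsto b+d\sigma$. In Newton--Cartan geometry the boosts shift $u$ by a
multiple of $B\bar\lambda$, so $u$ cannot serve as the spatial part of such a form
unless $B=0$. This is why the twist governs the type A anomalies.

The anomalies $\An_f$ are related to a Chern--Simons term. By \eqref{om}, the
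singular counterterm $\hat m\wedge d\hat m$ has an action whose density is
proportional to
\[
B^{-3}|u|^2\bigl(2\di\bar u+|u|^2\bigr)-2B^{-4}\re P .
\]
On this density $\Lambda=\frac18B^{-3}$. It has $k=-3$ and $l=2$ in the notation
of Lemma~\ref{Ltrivial}, so that $k+1+l=0$ and Euler's identity gives no
information. Thus $\Lambda$ measures the level of this term. The absence of poles
in the counterterms is what makes the argument of Lemma~\ref{Ltrivial} work in
every sector.

Two questions remain open. Jensen stated his conjecture in every even number of
space dimensions, and we have decided only the case of two. In higher dimensions
the twist is a matrix, and we do not know the classification. Also, consistency
does not imply that an anomaly occurs in a given theory. By Theorem~\ref{main},
every local Weyl anomaly in $2+1$ dimensions which respects the gauge symmetries
determines a scheme independent polynomial $f(B)$, and the coefficient of $E_4$ is
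$-\frac14f(0)$. It would be of interest to compute the other coefficients of $f$
in models, and to see how they behave under renormalization group flows.

\end{document}
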